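# Resonant cycles and a sharp criterion for the stability of sparse antagonistic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the leading eigenvalue of a sparse random matrix with predator-prey interactions has a bounded real part, on Chung–Lu graphs with any degree law of finite mean. Valigi, Neri and Cammarota proposed *strong local sign stability*, which requires boundedly many short cycles, as a sufficient criterion. We prove a necessary and sufficient one. Only *resonant* cycles matter, namely those whose nodes oscillate at nearly the same frequency. For unbounded interaction strengths, the real part stays bounded exactly when the mean number of resonant triangles is bounded. For bounded strengths, it is necessary and sufficient that this number be uniformly bounded in each frequency window. For scale-free networks with degree exponent $\gamma$, the two conditions become $\gamma>8/3$ and $\gamma\ge 5/2$, whereas strong local sign stability requires $\gamma>3$. The results cover shifted interaction, interaction-like and Jacobian-like matrices.

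## 1. Introduction

Whether a large ecosystem recovers from a small perturbation depends on the leading eigenvalue $\lambda_1$ of a matrix, that is, its eigenvalue of largest real part. For dense random matrices $\Re[\lambda_1]$ grows with the number $N$ of species [1], even if all interactions are of predator-prey type [2].

Sparse networks behave differently. Using the cavity method, Mambuca, Cammarota and Neri found that $\Re[\lambda_1]$ stays finite on antagonistic Erdős–Rényi graphs [3]. Valigi, Neri and Cammarota [4] traced this to the sign stability of antagonistic trees [5]. Supported by numerical evidence, they proposed strong local sign stability as a general sufficient criterion. They also asked what happens on power-law graphs, which are locally tree-like but have a growing number of short cycles.

To our knowledge this question has remained open. The cavity analysis of Erdős–Rényi graphs has been extended to diagonal disorder and Jacobian-like matrices [6]. Spectral tails of heterogeneous networks were computed in Ref. [7], by an approximation that breaks down for $\gamma<3$. Degree heterogeneity has also been studied at large mean degree [8]. Rigorous upper and lower bounds on spectral edges are available for sparse directed graphs [9–11], where reciprocal interactions are essentially absent.

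In the present paper we answer the question with a necessary and sufficient criterion, which we prove. It shows that local sign stability is not sufficient, that strong local sign stability is sufficient but not necessary, and where the boundary between them lies.

Section 2 defines the models. Section 3 reviews local sign stability and introduces resonant cycles. Section 4 states the main result and applies it to scale-free networks. A discussion follows in Sec. 5, and the Appendices contain the proofs.

## 2. Stability and model setup

### 2.1 Absolute stability and size-dependent stability

We call a sequence of random matrices $\mathbf M_N$ *absolutely stable* if $\sup_N\mathbb E\,\Re[\lambda_1(\mathbf M_N)]<\infty$. A fixed shift of the diagonal then makes this average negative for all $N$. At the other extreme, stability is *size-dependent* if $\Re[\lambda_1]\to\infty$ in probability.

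### 2.2 Random matrix models built from heterogeneous graphs

**The nodes.** Node $i$ carries a *type* $(W_i,S_i,D_i)$. The types are independent copies of a triple $(W,S,D)$ with
$$W\ge0,\qquad c:=\mathbb EW\in(0,\infty),\qquad 0<s_{\min}\le S\le1,\qquad 0\le D\le d_{\max}.$$
Put $L=cN$. We impose a structural cutoff $K_N\to\infty$ with $K_N^2\le L$, and reset $W_i$ to zero if it exceeds $K_N$.

**The graph.** Given the types, the edges $\{i,j\}$ of the graph $H$ are present independently with probabilities $W_iW_j/L$. This is the Chung–Lu model [12], in which $W_i$ is asymptotically the expected degree. Constant $W$ gives an Erdős–Rényi graph.

**The interaction matrix.** Independently on each edge, $(A_{ij},A_{ji})=\pm(u,-l)$ with a fair random sign. All other entries vanish. The strengths $u,l>0$ are independent, with a common bounded density $p$ of finite fourth moment. We write $b_{ij}=-A_{ij}A_{ji}\ge0$, $b=ul$ and $\beta=\mathbb Eb$.

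**The model structure.** With $\mathbf S=\mathrm{diag}(S_i)$ and $\mathbf D=\mathrm{diag}(D_i)$, we study
$$\mathbf M=\mathbf S\mathbf A-\mathbf D. \tag{1}$$
The choices $S=D=1$, $S=1$ and $S=D$ give the shifted interaction, interaction-like and Jacobian-like matrices of Ref. [4]. The normalisation $S\le1$ only fixes a global scale.

## 3. Local sign stability and resonant cycles

A matrix is sign stable if all matrices with its sign pattern are stable. Antagonistic trees with negative diagonal have this property [5]. In Ref. [4], an ensemble is *locally sign stable* if every fixed-radius neighbourhood of a random node is sign stable with probability tending to one. It is *strongly* so if, in addition, the mean number of cycles of each fixed length stays bounded.

Our graphs are locally tree-like, so for $D>0$ all the models (1) are locally sign stable. The mean number of cycles of length $n$ tends to $(\mathbb EW^2/c)^n/(2n)$. They are therefore strongly locally sign stable exactly when $\mathbb EW^2<\infty$.

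The following heuristic suggests a finer count. A hub and its neighbours form an antagonistic star, which oscillates at a frequency proportional to $\sqrt{SW}$. The hub responds weakly at other frequencies. A cycle can thus provide strong feedback only if its nodes have nearly equal frequencies.

We say that a node lies in *window* $k=0,1,\dots$ if $k\le\sqrt{SW}<k+1$. A cycle is *resonant* if all its nodes lie in one window. Define
$$R_k:=\frac1c\,\mathbb E\big[W^2;\ k\le\sqrt{SW}<k+1\big]. \tag{2}$$
The mean number of resonant cycles of length $n$ tends to $\sum_kR_k^n/(2n)$. Strong local sign stability is the condition $\sum_kR_k<\infty$.

## 4. Implications of resonant cycles for the leading eigenvalue

### 4.1 The criterion

**Theorem.** *Consider the models of Sec. 2.2.*

*(a) If $p$ has unbounded support, then*
$$\mathbf M\text{ is absolutely stable}\iff\sum_kR_k^3<\infty. \tag{3}$$

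*(b) If $p$ has bounded support and $K_N\le N^{1/2-\delta}$ for some $\delta>0$, then*
$$\mathbf M\text{ is absolutely stable}\iff\sup_kR_k<\infty. \tag{4}$$

*When the relevant condition holds, $\mathbb P(\Re[\lambda_1]>x)\le C/x^2$ for all $N$ and $x>0$. When it fails, $\Re[\lambda_1]\to\infty$ in probability.*

The tail bounds are proved in Appendices B and C, and divergence in Appendices D and E. Together they give (3) and (4), because the trace of $\mathbf M$ shows that $\Re[\lambda_1]\ge-d_{\max}$.

### 4.2 Scale-free networks

Let $W$ be independent of $S$, with a density of order $w^{-\gamma}$ at large $w$, where $\gamma>2$. Window $k$ has probability of order $k^{1-2\gamma}$, so $R_k\asymp k^{5-2\gamma}$. The Theorem gives the following behaviour of $\mathbb E\,\Re[\lambda_1]$.

| Degree exponent | Strongly locally sign stable | Unbounded strengths | Bounded strengths |
|---|---|---|---|
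| $\gamma>3$ | yes | bounded | bounded |
| $8/3<\gamma\le3$ | no | bounded | bounded |
| $5/2\le\gamma\le8/3$ | no | diverges | bounded |
| $2<\gamma<5/2$ | no | diverges | diverges |

In the third row, the truncated Gaussian strengths of Ref. [4] and the uniform strengths of Refs. [3, 6] give opposite answers on the same graphs.

## 5. Discussion

We have replaced the sufficient condition $(R_k)\in\ell^1$ by the exact conditions $(R_k)\in\ell^3$ and $(R_k)\in\ell^\infty$. There are two routes to instability. A window with large $R_k$ is unstable collectively. Alternatively, among many resonant triangles, one eventually carries an exceptionally strong feedback loop. The second route requires unbounded strengths. Unlike sign stability, absolute stability is therefore not determined by topology and signs alone.

Ref. [7] remarks that for $\gamma<3$ the continuous spectrum of a power-law graph covers the whole complex plane. The Theorem shows that this does not extend to all purely antagonistic networks. The exponent $5/2$ also appears for symmetric adjacency matrices [12], but there it separates two regimes in which $\lambda_1$ diverges.

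We do not prove that $\Re[\lambda_1]$ converges in the stable phase, and we do not find its growth rate in the unstable phase. Degrees above the structural cutoff, and a vanishing fraction of sign-symmetric links, are also not treated here.

## Appendix A. Hubs respond weakly away from their frequency

Throughout, $z=x+iy$ and $z_v=(z+D_v)/S_v$. Thus $\Re z_v\ge x$ for $x>0$, and $|z|\le|z_v|\le C|z|$ for $x\ge1$. In Appendices A–C, constants depend only on the model, and $N$ is large.

For an induced subgraph $H'$, let $P_{H'}$ be the determinant of $\mathrm{diag}(z_v)-\mathbf A$ restricted to $H'$. The eigenvalues of $\mathbf M$ are the zeros of $P_H$. We compare $P_{H'}$ with the matching polynomial
$$\mu_{H'}=\sum_{\text{matchings of }H'}\ \prod_{e\text{ matched}}b_e\prod_{v\text{ unmatched}}z_v .$$
Put $g_v^{H'}=\mu_{H'-v}/\mu_{H'}$, with $g_v^{H'}=0$ if $v\notin H'$, and put $B_v=\sum_jb_{vj}$. The first statement below is due to Heilmann and Lieb [13].

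**Lemma 1.** *For any graph $H$ and $x>0$, we have $\mu_H\ne0$ and*
$$1/g_v^H=z_v+\sum_jb_{vj}g_j^{H-v},\qquad \Re g_v^H\ge x|g_v^H|^2. \tag{A.1}$$
*In particular $|g_v^H|\le1/x$. Moreover,*
$$\int|g_v^H|^2dy\le\frac\pi x,\qquad \sum_i|g_i^H-g_i^{H-v}|\le\frac1x, \tag{A.2}$$
$$|z_vg_v^H-1|\le\frac{C\min(B_v,|z|^2)}{x|z|}\qquad(x\ge1). \tag{A.3}$$

*Proof.* Expanding $\mu_H$ at $v$ gives (A.1) and non-vanishing by induction.

Since $g_v$ has positive real part and $g_v\sim S_v/z$, the Herglotz representation gives $\int\Re g_v\,dy=\pi S_v$. This proves the first bound in (A.2).

For the second, regard the $z_i$ as independent variables. Then $\partial_{z_i}g_v^H=g_v^H(g_i^{H-v}-g_i^H)$. Differentiating (A.1) gives, by induction,
$$\sum_i|\partial_{z_i}g_v^H|\le|g_v^H|^2\Big(1+\sum_jb_{vj}\Re g_j^{H-v}/x\Big)\le\Re g_v^H/x .$$
Divide by $|g_v^H|$.

Finally let $\Sigma=1/g_v-z_v$. Then $|\Sigma|\le B_v/x$, and Cauchy–Schwarz gives $|\Sigma|^2\le B_v\Re\Sigma/x\le B_v/(x|g_v|)$. Hence $z_vg_v-1=(g_v\Sigma^2-\Sigma)/z_v$ has modulus at most $2B_v/(x|z|)$. Its modulus is also at most $1+|z_v|/x$. ∎

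We will often use that, if $\Re X\ge x$ and $\Re g\ge x|g|^2$, then
$$(1+b/x^2)^{-1}\le|X+bg|/|X|\le1+b/x^2. \tag{A.4}$$

**Lemma 2.** *Let $x\ge1$. Fix the types, and numbers $g_j$, $j\in J$, with $\Re g_j\ge x|g_j|^2$. For $v\notin J$ put*
$$X=z_v+\sum_{j\in J}b_{vj}g_j,\qquad m=\frac1L\sum_{j\in J}W_jg_j .$$
*Averaging over the edges at $v$,*
$$\mathbb E|X|^{-q}\le C\,|z+\beta S_vW_vm|^{-q} \tag{A.5}$$
*for $q=2$, and also for $q=4$ if $p$ has bounded support. If $|zm|\ge a>0$, then*
$$\sum_k\ \sup_{k\le s<k+1}|z+\beta s^2m|^{-2}\le C_a/x. \tag{A.6}$$

*Proof.* Let $V=\sum_jW_vW_j|g_j|^2/L$ and $T=\sum_jb_{vj}|g_j|^2$, so that $|X|\ge1+T$. Rosenthal's inequality gives $\mathbb E|X-\mathbb EX|^{2q}\le C(1+V)^q$.

Since $|g_j|\le1$, concavity gives $\mathbb Ee^{-T}\le e^{-\alpha V}$ with $\alpha=\mathbb E(1-e^{-b})$. Thus $\mathbb P(T\le\alpha V/2)\le e^{-\alpha V/2}$, and so $\mathbb E(1+T)^{-2q}\le C(1+V)^{-2q}$.

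By Cauchy–Schwarz, the ratio $|\mathbb EX|/|X|\le1+|X-\mathbb EX|/(1+T)$ has a bounded $q$th moment. As $|\mathbb EX|\ge|z+\beta S_vW_vm|$, (A.5) follows.

For (A.6), put $s_0^2=|z|/(\beta|m|)$ and use $|z+\beta s^2m|\ge\max(x,\sqrt{\beta a}\,|s-s_0|)$. ∎

We call $m$ a *mean field*. To bound it from below, fix $K_*$ with $\mathbb E[W;W>K_*]\le c/16$ and put $\varepsilon=c/(8K_*)$. Define
$$\mathcal E=\Big\{\tfrac34L\le\sum_iW_i\le\tfrac32L,\ \sum_{i:W_i>K_*}W_i\le\tfrac18L\Big\},\qquad Y(s)=\frac1{sL}\sum_jW_j\min(B_j,s^2).$$
Bernstein's inequality gives $\mathbb P(\mathcal E^c)\le Ce^{-\sqrt N/C}$. On $\mathcal E$, any $\varepsilon N$ nodes carry total weight at most $L/4$.

Suppose that $J$ omits at most $\varepsilon N$ nodes and that the $g_j$ obey (A.3), as they do in every subgraph of $H$. For $x\ge\max(1,2d_{\max})$ we have $\Re(z/z_j)\ge s_{\min}/2$. On $\mathcal E$ this gives $|zm|\ge s_{\min}/4-CY(|z|)/x$. Hence there is a constant $a>0$ such that, for all these mean fields at once,
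$$|zm|\ge a\quad\text{on }\mathcal E\cap\{Y(|z|)\le ax\}. \tag{A.7}$$
Let $\mathcal G_x=\mathcal E\cap\{\sup_{s\ge1}Y(s)\le ax\}$. This event does not depend on the signs.

**Lemma 3.** *If $\sup_kR_k<\infty$, then $\mathbb P(\Re[\lambda_1]>x,\ \mathcal G_x^c)\le C/x^2$.*

*Proof.* On $\mathcal E^c$, use Markov's inequality and $\mathbb E[\|\mathbf M\|_{\rm HS}^2;\mathcal E^c]\le CN^2\mathbb P(\mathcal E^c)\le C$. It remains to bound $\mathbb E[\sup_sY(s)^2;\mathcal E]$. We have
$$Y(s)\le\frac{CV_s}s+\frac1L\sum_jW_j(B_j-2\beta W_j)_+,\qquad V_s=\frac1L\sum_jW_j\min(W_j,s^2).$$
Given types in $\mathcal E$, the variable $B_j$ has mean at most $\frac32\beta W_j$ and fourth central moment at most $C(W_j+W_j^2)$. Hence $\mathbb E(B_j-2\beta W_j)_+^2\le C$, and the second term is bounded in mean square.

For the first term,
$$\mathbb EV_s\le\sum_kR_k\min(1,s^2/k^2)\le Cs,\qquad \mathrm{Var}\,V_s\le\frac CL\sum_{k\le\sqrt{K_N}}(k+1)^2R_k\le C.$$
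As $V_s$ increases with $s$, it suffices to consider dyadic $s$, over which $\mathrm{Var}\,V_s/s^2$ is summable. ∎

## Appendix B. Boundedly many resonant triangles imply absolute stability

We use second moments of the characteristic polynomial, as in Refs. [9, 15], together with Jensen's formula, as in Ref. [16]. The observation that averaging over signs gives the matching polynomial is due to Godsil and Gutman [14].

### B.1 Expansion in cycles

Let $\Gamma$ range over nonempty unions of disjoint cycles of length at least three. There are at most $N^n$ of them with $n$ nodes. Grouping permutations by such cycles gives
$$F_H:=\frac{P_H}{\mu_H}=1+\sum_\Gamma t_\Gamma,\qquad t_\Gamma=a_\Gamma\frac{\mu_{H-\Gamma}}{\mu_H}.$$
Each cycle contributes one factor to $a_\Gamma$, equal to minus the sum of the products of entries of $\mathbf A$ along its two orientations. Thus $a_\Gamma=0$ unless $\Gamma\subset H$, and $a_\Gamma^2\le\prod_{e\in\Gamma}2(u_e^2+l_e^2)$.

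Given everything but the signs, the $t_\Gamma$ are centred and orthogonal, with fixed moduli. The sign average of $|F_H|^2$ is therefore $1+\sum_\Gamma|t_\Gamma|^2$.

The polynomials $P_H$ and $\mu_H$ share their two leading coefficients, and $\mu_H$ has no zero with positive real part. Integrating factor by factor gives Jensen's formula for a half-plane,
$$\sum_j(\Re\lambda_j-x)_+=\frac1{2\pi}\int\log|F_H(x+iy)|\,dy .$$
Since $2\log|F|\le|F|^2-1$,
$$\mathbb E[(\Re[\lambda_1]-x)_+;\mathcal G_x]\le\frac1{4\pi}\sum_\Gamma\int\mathbb E[|t_\Gamma|^2;\mathcal G_x]\,dy. \tag{B.1}$$

### B.2 Removing the nodes of a cycle one at a time

Fix $\Gamma$ with $n\le\varepsilon N$ nodes. We force its edges to be present, and insert their probability $\prod_{v\in\Gamma}W_v^2/L$ in the expectation. Order the nodes arbitrarily as $v_1,\dots,v_n$ and let $H_t=H-\{v_1,\dots,v_t\}$. Then $\mu_{H-\Gamma}/\mu_H=\prod_tg_{v_t}^{H_{t-1}}$.

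Assign each edge of $\Gamma$ to its earlier endpoint. Node $v=v_t$ then carries the factor
$$\frac{W_v^2}L\,|g_v^{H_{t-1}}|^2\prod_{e\text{ assigned to }v}2(u_e^2+l_e^2).$$
Condition on the type of $v$ and on $H_t$, including its types and strengths. Remove the forced edges from $g_v$ using (A.4), and apply (A.5). Because $\mathbb Eu^4<\infty$, the conditional mean of the factor is at most
$$\frac{CW_v^2}L\,|z+\beta S_vW_vm_t|^{-2}. \tag{B.2}$$
Here $m_t$ is the mean field of $H_t$ over the nodes not joined to $v$ in $\Gamma$.

By (A.7), $1_{\mathcal G_x}\le\prod_t1\{|zm_t|\ge a\}$. The field $m_t$, and all later factors and indicators, depend only on $H_t$. We may therefore integrate out $v_1,v_2,\dots$ in turn.

Let $r_v=R_k$ when $v$ lies in window $k$. Almost surely $r_v>0$ whenever $W_v>0$. Insert the inequality
$$1\le\sum_{v\in\Gamma}r_v^{\,n-1}\prod_{v'\ne v}r_{v'}^{-1},$$
which holds by considering the largest $r_v$. In the term indexed by $v$, choose an order with $v$ last. By (B.2) and (A.6), each other node contributes at most $C/(Nx)$. For the last node, integrate over $y$ using (A.2), and note that $\mathbb E[W_v^2r_v^{n-1}]\le c\sum_kR_k^n$. This gives
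$$\sum_{\Gamma\text{ with }n\text{ nodes}}\int\mathbb E[|t_\Gamma|^2;\mathcal G_x]\,dy\le(C/x)^n\sum_kR_k^n. \tag{B.3}$$

For $n>\varepsilon N$, the arithmetic-geometric mean inequality gives $\prod_{v\in\Gamma}W_v^2/L\le(C/N)^n$ on $\mathcal E$. By $|g|\le1/x$ and (A.2), the left side of (B.3) is then at most $(C/x)^n$.

If $\sum_kR_k^3<\infty$, then $\sum_kR_k^n\le C^n$ for all $n\ge3$. So (B.1) is at most $C/x^3$ for large $x$. Markov's inequality and Lemma 3 prove the tail bound in part (a). ∎

If $\sum_kR_k<\infty$, one can simply use $|g|\le1/x$ and (A.2), with no good event. Only $\mathbb Eu^2<\infty$ is then needed, which is the moment hypothesis of Ref. [4].

### B.3 An estimate on the real axis

Appendix D needs an estimate that assumes nothing about $R_k$. Let $F_H^K$ be $F_H$ restricted to those $\Gamma$ whose cycles have length at most $K$ and whose nodes have $W_v\le K$. There is a function $\epsilon(x)\to0$ such that, at large real $z=x$ and for every $\eta>0$,
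$$\limsup_N\mathbb P(|F_H-1|>\tfrac12)\le\epsilon(x),\qquad \limsup_K\limsup_N\mathbb P(|F_H-F_H^K|>\eta)\le\epsilon(x). \tag{B.4}$$

Indeed, $\mathbb EY(x)/x\le\mathbb E[W\min(\beta W/x^2,1)]/c\to0$, so we may work on the event in (A.7). There $m_t\ge a/x$. The mean of (B.2) is then at most $\theta(x)/N$, where $\theta(x)=C\,\mathbb E\min(W^2/x^2,W)\to0$. A node with $W_v>K$ contributes at most $C\,\mathbb E[W;W>K]/N$. Terms with $n>\varepsilon N$ are bounded as before. Orthogonality and Chebyshev's inequality give (B.4). The same proof applies after deleting a fixed finite set of nodes.

## Appendix C. For bounded strengths, bounded $R_k$ imply absolute stability

Assume $u,l\le u_{\max}$, $\sup_kR_k<\infty$ and $\kappa:=K_N^2/L\le CN^{-2\delta}$, and let $x$ be large. We use a non-backtracking matrix weighted by Green functions of the universal cover, following Anantharaman [17]. The walk count is in the spirit of Ref. [18].

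### C.1 Reduction to non-backtracking walks

Lift $\mathrm{diag}(z_v)$, and an antisymmetric matrix with entries $\pm\sqrt{b_{ij}}$, to the universal cover of $H$. Their difference has an inverse of norm at most $1/x$. Let $\hat g_v$ be its diagonal entry at a lift of $v$. Let $\hat g_{v\to k}$ be the same entry after deleting the adjacent lift of $k$. These functions are analytic, do not depend on the signs, and satisfy $\Re\hat g\ge x|\hat g|^2$. Schur's formula gives
$$1/\hat g_v=z_v+\sum_jb_{vj}\hat g_{j\to v},\qquad 1/\hat g_{v\to k}=1/\hat g_v-b_{vk}\hat g_{k\to v}.$$
Hence (A.3) holds for $\hat g_v$ with the same proof, and $|\hat g_{v\to k}|\le2|\hat g_v|$ by (A.4).

For any node set $U$, setting $\hat g_j^{H-U}=0$ on $U$, we have
$$\sum_{j\sim v}|\hat g_{j\to v}-\hat g_j|\le\frac2x,\qquad \sum_j|\hat g_j^H-\hat g_j^{H-U}|\le\frac{2|U|}x. \tag{C.1}$$
The first bound holds because deleting one node changes the inverse by a rank-one operator of norm at most $2/x$.

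For the second, take finite $n$-fold covers of $H$ with girth tending to infinity. Deleting the $n|U|$ lifts of $U$ changes the inverse by at most $2n|U|/x$ in trace norm. Divide by $n$ and pass to the limit. The diagonal entries converge because the formula $\mathsf X^{-1}=\int_0^\infty e^{-t\mathsf X}dt$ approximates these inverses uniformly by polynomials.

Define a matrix on directed edges by $T_{v\to k,\,j\to v}=\hat g_{v\to k}A_{vj}$ for $j\ne k$, with all other entries zero. Suppose $\mathbf M\psi=z\psi$ with $\psi\ne0$, and put $\phi_{v\to k}=\psi_v-\hat g_{v\to k}A_{vk}\psi_k$. Substitution gives
$$\sum_{j\ne k}A_{vj}\phi_{j\to v}=\phi_{v\to k}/\hat g_{v\to k},\qquad \sum_jA_{vj}\phi_{j\to v}=\psi_v/\hat g_v .$$
Thus $T\phi=\phi\ne0$, and $\|T^\ell\|_{\rm HS}\ge1$ for all $\ell$. The function $\|T^\ell\|_{\rm HS}^2$ is bounded and subharmonic on $\Re z\ge x$, so Poisson's inequality yields
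$$\mathbb P(\Re[\lambda_1]\ge x+1,\ \mathcal G_x)\le\frac1\pi\int\mathbb E[\|T^\ell\|_{\rm HS}^2;\mathcal G_x]\,dy. \tag{C.2}$$

### C.2 Counting the walks

Take $\ell=\lceil\log N\rceil$. Then fixed powers of $N$ are at most $C^\ell$, and
$$\sum_{s\ge0}(2s+4)^{4\ell}N^{-\delta s}\le C^\ell. \tag{C.3}$$

An entry of $T^\ell$ is a sum of the weights $\prod_{t=1}^\ell\hat g_{v_t\to v_{t-1}}A_{v_tv_{t+1}}$ over non-backtracking walks $v_0,\dots,v_{\ell+1}$ with given first and last edges. Take its squared modulus, average over signs, and bound the choices of $v_0,v_{\ell+1}$ by $N^2$. What remains are pairs of non-backtracking walks $v_1,\dots,v_\ell$ and $v_1',\dots,v_\ell'$ with common endpoints, which together use each edge an even number of times.

Let $\Gamma$ now be their union, with node set $U$ and $|U|-1+r$ edges. Put $U'=U\setminus\{v_1,v_\ell\}$. Every node is visited at least twice, so $|U|\le\ell$. Only the endpoints can be leaves, so all degrees in $\Gamma$ are at most $2r+2$. We use three bounds.

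1. Up to relabelling, there are at most $(2r+4)^{2\ell}(2\ell)^r$ such pairs. Indeed, a step follows a known edge, finds a new node, or (exactly $r$ times) creates an edge to a known node.
2. Given the types, $\mathbb P(\Gamma\subset H)=\prod_v(W_v/\sqrt L)^{\deg_\Gamma v}\le\kappa^r\prod_{v\in U'}W_v^2/L$.
3. The weight of a pair is at most $C^\ell x^{2|U'|-2\ell}\prod_{v\in U'}|\hat g_v|^2$.

Force $\Gamma$ to be present. For $v\in U$ set $X_v=z_v+\sum_{j\notin U}b_{vj}\hat g_j^{H-U}$. These variables are independent given $H-U$ and the types. Let $\Lambda$ be the largest number of neighbours in $U$ that any node has. By (C.1),
$$\sum_{v\in U}|1/\hat g_v-X_v|\le2u_{\max}^2(1+\Lambda)|U|/x .$$
The arithmetic-geometric mean inequality then gives $\prod_{v\in U'}|\hat g_vX_v|\le(2+\Lambda)^\ell$.

We have $\Lambda\le2r+2+\Lambda'$, where $\Lambda'$ counts only unforced edges. Given $H-U$ and the types, $\mathbb P(\Lambda'\ge s)\le N(\ell\kappa)^s\le N^{1-\delta s}$. By (C.3), $\mathbb E(1+\Lambda')^{4\ell}\le C^\ell$. Cauchy–Schwarz and (A.5) with $q=4$ now give
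$$\mathbb E\Big[\prod_{v\in U'}|\hat g_v|^2\,\Big|\,H-U,\text{types}\Big]\le C^\ell(2r+4)^{2\ell}\prod_{v\in U'}|z+\beta S_vW_vm|^{-2},$$
where $m$ is the mean field of the $\hat g_j^{H-U}$.

By (A.7) we may bound $1_{\mathcal G_x}$ by $1\{|zm|\ge a\}$ before taking this expectation. By (A.6), averaging over the type of each $v\in U'$, with its factor $W_v^2/L$, costs at most $C/(Nx)$. There are at most $N^{|U'|+2}$ labellings. Therefore
$$\mathbb E[\|T^\ell\|_{\rm HS}^2;\mathcal G_x]\le(C/x)^\ell\sum_r(2r+4)^{4\ell}(2\ell\kappa)^r\le(C'/x)^\ell .$$

Use this bound for $|y|\le xN^2$. For larger $|y|$ we have $|\hat g|\le2/|y|$, so $\|T\|_{\rm HS}\le N^2/|y|$. Hence (C.2) is at most $x(C/x)^\ell\le C/x^2$ for large $x$. Lemma 3 completes the tail bound in part (b). ∎

## Appendix D. Without divergence, the $R_k$ are bounded

Suppose that $\Re[\lambda_1]$ does not diverge in probability. Then there are $x_0\ge1$ and $\delta_0>0$ such that, along a subsequence,
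$$\mathbb P(\mathcal Z)\ge\delta_0,\qquad \mathcal Z=\{\Re[\lambda_1]\le x_0\}.$$
We pass to further subsequences when needed. For random variables, $o(1)$ means convergence to zero in probability.

### D.1 The cavity law

The functions $g_j^H$ lie in a compact set of analytic functions on $\Re z>0$. Let $f$ be a Lipschitz function of finitely many of their values. By (A.2), changing the type and edges of one node changes $L^{-1}\sum_j\min(W_j,K)f(g_j^H)$ by $O(1/N)$. McDiarmid's inequality, followed by $K\to\infty$, shows that along a subsequence $L^{-1}\sum_jW_j\delta_{g_j^H}$ converges in probability to a deterministic probability law $\mathcal P$. By (A.2), deleting $o(\sqrt N)$ nodes does not change this limit.

A *sample* is a node drawn with probability proportional to $W_j$. Up to $o(1)$ in total variation, the neighbours of a fixed node $v$ are a Poisson$(W_v)$ number of independent samples. Define
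$$X=\frac{z+D}S+\sum_{j=1}^{\mathrm{Poisson}(W)}b_j\mathsf g_j,$$
with independent $b_j\sim b$ and $\mathsf g_j\sim\mathcal P$. Write $\mathbb E^*[\,\cdot\,]=\mathbb E[W\,\cdot\,]/c$. By (A.1), $1/X$ has law $\mathcal P$ under $\mathbb E^*$.

For a fixed finite set $U$, put $X_v^U=z_v+\sum_{j\notin U}b_{vj}g_j^{H-U}$, and let $\mathbf A_U$ be the restriction of $\mathbf A$ to $U$. The following facts also hold conditionally on $U$ containing prescribed cycles of nodes with bounded $W$.

(i) Given their types, the $X_v^U$, $v\in U$, converge in law to independent variables of the form $X$, independent of $\mathbf A_U$.

(ii) If $v\in U'\subset U$ and no edge joins $U'$ to $U\setminus U'$, then $X_v^{U'}=X_v^U+o(1)$.

(iii) For $U'\subset U$, the ratio $\mu_{H-U'}/\mu_{H-U}$ equals, up to $o(1)$, the matching polynomial of $U\setminus U'$ with each $z_v$ replaced by $X_v^U$.

Fact (i) is the Poisson approximation. For (ii), a sample equals any given node with probability $O(K_N/L)$. By (A.2), deleting boundedly many nodes therefore changes $g_j$ at an independent sample $j$ by $o(1)$.

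For (iii), expand according to which nodes of $U\setminus U'$ are matched outside $U$. Their neighbourhoods are disjoint with high probability. For a set $J$ of their neighbours, the argument for (ii) gives $\mu_{H-U-J}/\mu_{H-U}=\prod_{j\in J}g_j^{H-U}+o(1)$, and (iii) follows.

### D.2 Analytic continuation

**Lemma 4.** *Let $U$ be a fixed finite set. Use either the original law, or the law conditioned on $U$ being a triangle in a fixed window $k$ with $R_k>0$. Put*
$$\Phi_U=\det\big(\mathrm{diag}(X_v^U)-\mathbf A_U\big)\,\frac{P_{H-U}}{P_H}.$$
*Then $1_{\mathcal Z}(\Phi_U-1)\to0$ in probability, locally uniformly on $\Re z>x_0$.*

*Proof.* We first prove tightness, using an a priori bound of Aizenman–Molchanov type [19]. Condition on the graph and the types. If $v$ has degree $d$ in an induced subgraph $H'$, Schur's formula gives
$$P_{H'}/P_{H'-v}=z_v-\sum_j|A_{vj}|\,c_j,$$
where the $c_j$ do not depend on the strengths $|A_{vj}|$. Put $c_*=\max_j|c_j|$. For $s\le1/2$, the conditional probability that this ratio has modulus at most $s$ is at most $Cs/c_*$, by the bounded density. It is also at most $Cdc_*$, by Markov's inequality. Hence it is at most $C\sqrt{ds}$.

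So $\log^+|P_{H-U}/P_H|$ has conditional mean at most $C\sum_{v\in U}\log(2+\deg v)$, uniformly in $z$. On $\mathcal Z$ this function is subharmonic, so its local suprema are controlled by its area integrals. It follows that $1_{\mathcal Z}(\Phi_U-1)$ is a tight sequence of analytic functions.

Next take $z=x$ real and large. Estimate (B.4) also holds under the conditioned law, with another $\epsilon(x)\to0$. Indeed, up to relabelling, the conditioning biases the law by the number of triangles in window $k$. That number has mean tending to $R_k^3/6$ and bounded second moment, so Cauchy–Schwarz applies.

For fixed large $K$, the number of cycles retained in $F_H^K$ is tight. With high probability they are all disjoint from $U$ and not adjacent to it, apart from the conditioned triangle itself. Let $\Gamma$ be a union of these other cycles. Applying (iii) to $U\cup\Gamma$ gives
$$\mu_{H-\Gamma}/\mu_H=\mu_{H-U-\Gamma}/\mu_{H-U}+o(1).$$
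This holds for all such $\Gamma$ at once, by a first-moment bound over unions of boundedly many cycles. Hence $F_H^K=(1+t_U)F_{H-U}^K+o(1)$, where $t_U=0$ in the unconditioned case.

Also by (iii), $\Phi_U=(1+t_U+o(1))F_{H-U}/F_H$. Therefore (B.4) gives $\limsup_N\mathbb P(|\Phi_U(x)-1|>\eta)\le C\epsilon(x)$ for every $\eta>0$.

Any limit in law $f$ of $1_{\mathcal Z}(\Phi_U-1)$ thus satisfies $\mathbb P(f(x)\ne0)\le C\epsilon(x)$. The zeros of a nonzero analytic function are isolated, so $\mathbb P(f(x)\ne0)=\mathbb P(f\not\equiv0)$ for almost every $x$. Letting $x\to\infty$ gives $f\equiv0$ almost surely. ∎

### D.3 The cavity solution must be linearly stable

The next lemma is a rigorous one-sided form of the linear stability test used in Refs. [3, 6]. Put
$$Q(z)=\mathbb E^*[W|X|^{-2}],\qquad \sigma_x^2=\mathbb E\frac{\min(u^2,x^2)}{(1+b/x^2)^2}.$$

**Lemma 5.** *If $x=\Re z>x_0$, then $\sigma_x^2Q(z)\le1$.*

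*Proof.* Fix $z$, on which constants may now depend. Let $H_{[n]}$ be the weighted graph on the first $n$ nodes. Let $G$ be the inverse of $\mathrm{diag}(z_v)-\mathbf A$ on $H_{[n]}$, which exists almost surely. For independent samples $j,k$ of $H_{[n]}$, define
$$\Delta_n=\mathbb E\big[\min\big(1,|G_{jk}|+|G_{jj}-g_j^{H_{[n]}}|\big)\,\big|\,H_{[n]}\big].$$
We show that $\Delta_n$ is small with positive probability, and that adding a node multiplies this probability by at least $\sigma_x^2Q$.

*Step 1: a positive starting probability.* Let $U$ consist of the last $N'$ nodes, and let $n=N-N'$. For $v\in U$ put
$$e_v=\frac{P_{H_{[n]}+v}}{P_{H_{[n]}}}-X_v^U=-\sum_{j,k\le n}A_{vj}\big(G_{jk}-\delta_{jk}g_j^{H_{[n]}}\big)A_{kv}.$$
For fixed $N'$, apply Lemma 4 to $U$ and to $U\setminus\{v\}$, and use (ii). This gives $1_{\mathcal Z}\max_v|e_v|=o(1)$. The same is then true if $N'\to\infty$ slowly enough.

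Given $H_{[n]}$, the $e_v$ are independent and identically distributed. Hence, for some $\eta_N\to0$,
$$\mathbb E\big[\mathbb P(|e_v|\le\eta_N\mid H_{[n]})^{N'}\big]\ge\delta_0-o(1).$$
So the conditional probability tends to one on an event of probability at least $\delta_0-o(1)$.

Degrees one and two each have probability bounded below. If $v$ has one neighbour $j$, then $e_v=b_{vj}(G_{jj}-g_j)$, so $G_{jj}-g_j=o(1)$ on this event. Degree two then gives $A_{vj}A_{kv}G_{jk}+A_{vk}A_{jv}G_{kj}=o(1)$. Since $|A_{vj}|$ has a bounded density, $G_{jk}=o(1)$.

Pass to a subsequence on which $\Delta_{N-N'+r}$ converges in law for every fixed $r\ge0$. Let $\pi_r$ be the mass of its limit at zero. We have shown that $\pi_0\ge\delta_0$.

*Step 2: adding a node.* Now let $n=N-N'+r$ and $v=n+1$, and mark quantities on $H_{[n+1]}$ by $+$. Choose $\eta_N\to0$ so that $\mathcal D=\{\Delta_n\le\eta_N\}$ has probability tending to $\pi_r$.

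On $\mathcal D$, Schur's formula and (A.2) give, for independent samples $j,k$,
$$G_{vv}^+=g_v^+(1+o(1)),\qquad G_{jk}^+=o(1),\qquad G_{jj}^+-g_j^+=o(1).$$
Thus, up to probability $o(1)$, $\mathcal D$ is contained in $\mathcal D^+=\{\Delta_{n+1}\le\eta_N'\}$ for some $\eta_N'\to0$. Moreover $\limsup\mathbb P(\mathcal D^+)\le\pi_{r+1}$.

Attach independent standard Gaussians $\xi_i$ to the nodes, and put $\psi=G\xi$ and $\psi^+=G^+\xi$. Almost surely no component vanishes. For a fixed integer $\ell$, draw samples $k_1,\dots,k_\ell$ of $H_{[n+1]}$, which avoid $v$ with high probability. Define
$$\Theta=\frac{|\psi_v^+|^2}{|\psi_v^+|^2+\sum_a|\psi_{k_a}^+|^2}.$$
The event $\mathcal D^+$ is invariant under relabelling, so exchangeability gives
$$\mathbb E[W_v\Theta;\mathcal D^+]/c=\mathbb P(\mathcal D^+)/(\ell+1)+o(1). \tag{D.1}$$

On the other hand,
$$\psi_v^+=G_{vv}^+\Big(\xi_v+\sum_jA_{vj}\psi_j\Big),\qquad \psi_k^+=\psi_k+\psi_v^+\sum_jG_{kj}A_{jv}.$$
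On $\mathcal D$, the last sum is $o(1)$ for each $k=k_a$. Put $t^2=\sum_a|\psi_{k_a}|^2$ and $h(\zeta)=|\zeta|^2/(1+|\zeta|^2)$. Then on $\mathcal D$,
$$\Theta=h\Big(\zeta_0+\sum_{j\sim v}\zeta_j\Big)+o(1),\qquad \zeta_0=\frac{g_v^+\xi_v}t,\quad \zeta_j=\frac{g_v^+A_{vj}\psi_j}t .$$

*Step 3: a lower bound.* The function $\frac12[h(\zeta+\zeta')+h(\zeta-\zeta')]-h(\zeta)-h(\zeta')$ is even in each variable and vanishes when either variable does. It is bounded, as are all its derivatives. Its modulus is therefore at most $Ch(\zeta)h(\zeta')$. By concavity, the sign average of $h(\sum\pm\zeta_j)$ is at most $\sum h(\zeta_j)$. Induction then shows that this average is at least
$$\sum_jh(\zeta_j)-C\sum_{j\ne k}h(\zeta_j)h(\zeta_k). \tag{D.2}$$
This applies to our terms, including $\zeta_0$, because their signs are independent and do not affect $g_v^+$.

Let $\varphi$ be the mean of $h(\psi_j/t)$ over one further sample $j$ of $H_{[n]}$. Average (D.2) over the data of $v$, with weight $1\{W_v\le K\}W_v/c$ for a large $K$. We use
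$$\min(1,|w|^2)\,h(\zeta)\le h(w\zeta)\le\max(1,|w|^2)\,h(\zeta).$$
There are three kinds of terms.

- *Single neighbours.* By (A.4), $h(\zeta_j)\ge|g_{v,j}|^2\min(A_{vj}^2,x^2)(1+b_{vj}/x^2)^{-2}h(\psi_j/t)$, where $g_{v,j}$ is $g_v^+$ with the edge $\{v,j\}$ omitted. This is independent of that edge, so these terms give at least $\sigma_x^2Q_K\varphi-o(1)$, with $Q_K=\mathbb E^*[W|X|^{-2};W\le K]$.
- *Pairs of neighbours.* These cost at most $C_K\varphi^2$.
- *Terms with $\zeta_0$.* The node $v$ is isolated with probability bounded below. So these terms give at least $h(1/t)(C_K^{-1}-C_K\varphi)\ge-C_K'\varphi^2$.

Given $H_{[n]}$ and $\psi$, symmetry between the samples gives $\mathbb E\varphi=1/(\ell+1)$. For the second moment, take $\ell+2$ samples and normalise their values of $|\psi|^2$ to numbers $w_a$ with sum one. Then
$$(\ell+1)(\ell+2)\,\mathbb E\varphi^2=\mathbb E\sum_{a\ne a'}\frac{w_aw_{a'}}{(1-w_a)(1-w_{a'})}\le4,$$
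because the smaller member of each pair is at most $1/2$.

Comparing with (D.1) gives
$$\pi_{r+1}\ge\big(\sigma_x^2Q_K-C_K/\ell\big)\pi_r .$$
Let $\ell\to\infty$ and then $K\to\infty$. We obtain $1\ge\pi_r\ge(\sigma_x^2Q)^r\delta_0$ for every $r$, which proves the lemma. ∎

### D.4 Every high window resonates

As $x\to\infty$, we have $\sigma_x^2\to\mathbb Eu^2$, while $\beta_x:=\mathbb E[b(1+b/x^2)^2]\to(\mathbb Eu)^2<\mathbb Eu^2$. Fix $x>x_0$ with $\beta_x<\sigma_x^2$. From now on constants may depend on $x$, but not on $y$ or $k$.

**Lemma 6.** *For every large $k$ there is $y_k$ such that $\mathbb E[|X(x+iy_k)|^2\mid\text{type}]\le C$ for all types in window $k$.*

*Proof.* Put $m=\mathbb E^*X^{-1}$ and $m_2=\mathbb E^*|X|^{-2}$. The Mecke formula for Poisson sums and (A.4) give
$$\Re m=\mathbb E^*[|X|^{-2}\Re X]\le Cm_2+\beta_xQ\,\Re m .$$
By Lemma 5, $\Re m\le Cm_2$.

Bound (A.5) holds for Poisson sums with the same proof. It shows that types with $\beta SW|m|\le|z|/2$ contribute at most $C/|z|^2$ to $m_2$. The other types contribute at most $2\beta|m|Q/|z|$. Hence $|m|^2\le m_2\le C/|z|^2+C|m|/|z|$, and so
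$$|m|\le C/|z|,\qquad m_2+\Re m\le C/|z|^2. \tag{D.3}$$

By the Herglotz representation, $m(z)=\int d\nu(t)/(z-it)$ for a finite nonzero measure $\nu$. From (D.3), $\nu([t,t+1])\le C/(1+t^2)$. Consequently, as $s\to\infty$,
$$-\int_s^{2s}\Im m(x+iy)\,dy=\int\log\frac{|x+i(2s-t)|}{|x+i(s-t)|}\,d\nu(t)\longrightarrow\nu(\mathbb R)\log2 .$$
Here we used that the integrand is bounded for $|t|\le s/2$, and is $O(\log s)$ on the remaining set, which has mass $O(1/s)$.

Thus, for large $s$, some $y\in[s,2s]$ has $-\Im m\ge1/(Cs)$. Taking $s=\alpha k$ with a small constant $\alpha$ makes $y+\beta k^2\Im m$ negative there. This expression is positive for large $y$, so it vanishes at some $y_k\ge\alpha k$.

At $z=x+iy_k$, (D.3) gives $|z+\beta k^2m|=x+\beta k^2\Re m\le C$. In window $k$ we also have $|(SW-k^2)m|\le C$. So the conditional mean $(z+D+\beta SWm)/S$ of $X$ is bounded. Its conditional variance $Wm_2\,\mathbb Eb^2$ is bounded too. ∎

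Lemma 6 and Jensen's inequality give $Q(x+iy_k)\ge R_k/C$. Lemma 5 then gives $\sup_kR_k<\infty$. This completes part (b). ∎

## Appendix E. For unbounded strengths, infinitely many resonant triangles cause divergence

We keep the assumptions of Appendix D, and suppose that $p$ has unbounded support. We must show that $\sum_kR_k^3<\infty$.

Let $\mathcal X$ be the set of analytic functions on $\Re\zeta>0$ with $\Re X(\zeta)\ge\Re\zeta$. Let $\mathcal O_\rho$ be the set of triples in $\mathcal X^3$, together with triangle matrices $\mathbf A_U$, for which
$$\det\big(\mathrm{diag}(X_v(\zeta))-\mathbf A_U\big) \tag{E.1}$$
has a zero with $\Re\zeta>x_0+1$ and $|\zeta|<\rho$. By the Herglotz representation, $X_v(s\zeta)/s\to\alpha_v\zeta$ locally uniformly as $s\to\infty$, with $\alpha_v\ge1$. In particular (E.1) is not identically zero, so $\mathcal O_\rho$ is open by Hurwitz's theorem.

Fix a triple, and take $s$ large in the support of $p$. With positive probability, $A_{12},A_{23},A_{31}\in[s-1,s+1]$ while the reverse entries are bounded by a fixed constant. Then (E.1), evaluated at $s\zeta$ and divided by $s^3$, is locally uniformly close to $\alpha_1\alpha_2\alpha_3\zeta^3-1$. This polynomial has a positive root. Hence, for some $\rho$, the event $\mathcal O_\rho$ has positive probability over $\mathbf A_U$.

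This probability increases with $\rho$ and is lower semicontinuous in the triple. For large $\rho$ it is therefore bounded below on any given compact set of triples.

By Lemma 6, for types in a large window $k$, the shifted function $X(\cdot+iy_k)$ lies in the compact set $\{X\in\mathcal X:|X(x)|\le C\}$ with probability at least $1/2$. So there are $\rho$ and $\theta>0$, independent of $k$, such that the shifted limiting data of a triangle in window $k$ belong to $\mathcal O_\rho$ with probability at least $2\theta$. Choose a continuous function $0\le\chi_k\le1_{\mathcal O_\rho}$ whose limiting mean $\theta_k$ is at least $\theta$.

Fix a finite range of large $k$. Let $Z$ be the sum of $\chi_k\big((X_v^U(\cdot+iy_k))_{v\in U},\mathbf A_U\big)$ over all resonant triangles $U$ in these windows. By (i),
$$\mathbb EZ\to\omega:=\frac16\sum_k\theta_kR_k^3 .$$
Pairs of distinct overlapping triangles have expected number $O(1/N)$. Disjoint pairs are asymptotically independent by (i) and (ii). Thus $\limsup\mathrm{Var}\,Z\le\omega$, and $\limsup\mathbb P(Z=0)\le1/\omega$.

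On $\mathcal Z$, a triangle that contributes to $Z$ gives a zero of $\Phi_U$ in a fixed compact subset of $\Re z>x_0$. The expected number of triangles in these windows is bounded, so Lemma 4 gives $\mathbb P(\mathcal Z,\ Z>0)\to0$.

It follows that $\omega\le1/\delta_0$. Hence $\sum_kR_k^3\le6/(\theta\delta_0)$ over every finite range of large $k$. This completes part (a). ∎
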